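\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,tikz}
\usepackage[a4paper]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\hmu}{\hat{\mu}}
\newcommand{\Uinf}{\mathcal{U}_q(\widehat{\mathfrak{sl}_\infty})}
\newcommand{\Utor}{\mathcal{U}_q(\mathfrak{sl}_{2n,\mathrm{tor}})}
\newcommand{\sep}[2]{\langle #1\,|\,#2\rangle}

\title{A short proof of the folding theorem for cluster algebras\\
and quantum toroidal algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
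\maketitle

\begin{abstract}
We give a short proof of Silberberg's theorem that Hernandez's folding map
\(\phi_{2n}\) carries the orbit-cluster variables attached to \(\Uinf\) onto the
cluster variables attached to \(\Utor\). The core of the theorem is the strong
global foldability of an infinite ice quiver. We prove this without
representation theory, by viewing both its mutable and its frozen vertices as
sets of marked points on a strip. The statement about \(q\)-characters then
follows by comparing two ring homomorphisms on the initial cluster.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The \(q\)-characters of Frenkel and Reshetikhin \cite{FR99} are a basic tool for
the study of quantum affine algebras. They are also defined for quantum toroidal
algebras \cite{H05}, where they are much harder to compute. In type \(A\),
Hernandez \cite{H11} proposed to reach them from the algebra \(\Uinf\), by winding
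its infinite Dynkin diagram around a cycle. For a cycle of length \(2n\), the
resulting map \(\phi_{2n}\) reduces the index \(i\) of each variable \(Y_{i,a}\)
modulo \(2n\). This leads to the following problem.

\begin{question}
Which simple \(\Uinf\)-modules have a \(q\)-character that folds to the
\(q\)-character of a simple \(\Utor\)-module?
\end{question}

Hernandez showed that Kirillov--Reshetikhin modules do. Silberberg \cite{Si26}
found a further family by means of the monoidal categorifications of
Hernandez--Leclerc \cite{HL10} and Nakajima \cite{N11}. These realize two cluster
algebras \(\cA_\infty\) and \(\cA_{2n}\) as rings of \(q\)-characters of \(\Uinf\)
and \(\Utor\). The ice quiver \(\Gamma_{2n}\) of the second is the quotient of the
ice quiver \(\Gamma_\infty\) of the first by the group \(G\) of shifts by
multiples of \(2n\). Mutating whole \(G\)-orbits at a time produces the
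\emph{orbit-clusters} of \(\cA_\infty\). \emph{Strong global foldability} means
that this process never creates a loop or a \(2\)-cycle in the quotient. The main
theorem of \cite{Si26} reads as follows.

\begin{theorem}[Theorem 1.4 in \cite{Si26}]\label{main}
Let \(n\geq1\).
\begin{enumerate}
\item Strong global foldability holds for the action of \(G\) on \(\Gamma_\infty\).
\item The map \(\phi_{2n}\) sends the set of cluster variables \(\chi_q(L)\) that
occur in orbit-clusters of \(\cA_\infty\) onto the set of all cluster variables of
\(\cA_{2n}\).
\item For each such \(L\), there is a simple \(\Utor\)-module with
\(q\)-character \(\phi_{2n}(\chi_q(L))\).
\end{enumerate}
\end{theorem}

The difficulty lies in part 1, which is proved in \cite{Si26} in two stages. For
the mutable vertices, a triangulation of an annulus is lifted to a strip, and
three configurations of arcs are excluded. For the frozen vertices, the induction
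passes through both categorifications. It relies on an auxiliary class of
``\(\mu\)-dominated'' characters and on a uniqueness lemma for the frozen factors
of an exchange relation. Part 1 can also be deduced from the general unfolding
theorem of Huang and Li \cite{HuLi18}, because \(\Gamma_\infty\) is the universal
cover of the acyclic quiver \(\Gamma_{2n}\). That theorem rests on the
construction of a \(2\)-Calabi--Yau Frobenius category.

In this paper we prove part 1 from the definition of mutation. Every vertex of the
quiver is a set of marked points on the strip, and one formula gives all the
arrows. A \(2\)-cycle in the quotient comes from a path \(w\to v\to gw\) with
\(g\in G\), and two observations rule it out.
\begin{enumerate}
\item If \(w\) is frozen, the sets \(w\) and \(gw\) are nested. They therefore
cannot pick out two different sides of the quadrilateral around \(v\).
\item If \(w\) is mutable, one of the two diagonals of that quadrilateral crosses
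its own translate. But each diagonal belongs to a \(G\)-stable triangulation.
\end{enumerate}
The first observation replaces the representation-theoretic stage of \cite{Si26},
and the second replaces the annulus and the three configurations. To pass to
parts 2 and 3 we use, as \cite{Si26} does, the theorems of Hernandez,
Hernandez--Leclerc and Nakajima recalled in Section~\ref{prelim}. No result of
\cite{Si26} or \cite{HuLi18} is used.

Our tools are known ones. The strip model for the mutable vertices is that of
\cite{Si26}, see also \cite{LP17}, and the contradictions in \cite{Si26} likewise
come from crossings between translated arcs. Our formula for the frozen arrows is
a form of W.~Thurston's shear coordinates of a lamination, as used by Fomin and
D.~Thurston \cite{FT18}. The first observation above is the familiar reason why
disjoint curves cannot contribute to a shear coordinate with opposite signs. Our
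contribution is the resulting short argument, and we prove the few facts about
these tools that it needs.

Hernandez also conjectured that the folded \(q\)-character of any simple
integrable module is the \(q\)-character of an actual module. A proof by quiver
varieties is given in the recent preprint of Tang and Zhang \cite{TZ26}. Their
conclusion is a sum of simple characters, whereas Theorem~\ref{main} identifies
cases in which there is a single summand.

\subsection*{Structure of the paper}
\begin{itemize}
\item Section~\ref{prelim} fixes notation and states the results that we quote.
\item Section~\ref{folding} recalls orbit-mutation and its effect on clusters.
\item Section~\ref{strip} proves part 1 of Theorem~\ref{main}.
\item Section~\ref{toroidal} deduces parts 2 and 3, together with their version
for cluster monomials.
\item Section~\ref{further} treats the other periodic orientations of \(A_\infty\).
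\end{itemize}

\section{Preliminaries}\label{prelim}

\subsection{Ice quivers and cluster algebras}

Our ice quivers are locally finite and have no loops, no \(2\)-cycles and no
arrows between frozen vertices. Let \(B(u,w)\) be the number of arrows \(u\to w\)
minus the number of arrows \(w\to u\), and put \([t]_+=\max(t,0)\). Mutation at a
mutable vertex \(v\) reverses the arrows at \(v\). For \(u,w\neq v\), not both
frozen, it replaces \(B(u,w)\) by
\begin{equation}\label{mutation}
B'(u,w)=B(u,w)+[B(u,v)]_+[B(v,w)]_+-[B(w,v)]_+[B(v,u)]_+ .
\end{equation}
In a cluster \((X_w)\), it replaces \(X_v\) by the element \(X'_v\) with
\begin{equation}\label{exchange}
X_vX'_v=\prod_w X_w^{[B(v,w)]_+}+\prod_w X_w^{[B(w,v)]_+}.
\end{equation}
The cluster algebra is generated by the variables, frozen ones included, of all
clusters reached by finitely many mutations. These are Laurent polynomials in the
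initial variables \cite{FZ02}.

Let \(I\) be one of the sets \(\Z\), \(\{-r,\dots,r\}\) with \(r\geq1\), or
\(\Z/2n\Z\). In subscripts we write \(\infty\), \([r]\) and \(2n\) for these three
cases. The ice quiver \(\Gamma_I\) has a mutable vertex \(i\) and a frozen vertex
\(i'\) for each \(i\in I\). Its arrows are
\[
i'\to i,\quad i\to i-1,\quad i\to i+1\quad(i\text{ even}),
\qquad\qquad i\to i'\quad(i\text{ odd}).
\]
Arrows leaving \(I\) are omitted, and \(\Gamma_2\) has a double arrow. The initial
variables at \(i\) and \(i'\) are called \(x_i\) and \(f_i\), and the cluster
algebra is
\(\cA_I\subseteq\cF_I=\Z[x_i^{\pm1},f_i^{\pm1}\mid i\in I]\).

\subsection{\(q\)-characters and the map \(\phi_{2n}\)}

Fix \(q\in\mathbb{C}^*\) of infinite order. The three choices of \(I\) correspond
to the algebras \(\Uinf\), \(\mathcal{U}_q(\widehat{\mathfrak{sl}_{2r+2}})\) and
\(\Utor\). For \(n=1\) we use the convention of \cite{H11,N11}. Each monomial
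\(m\) with nonnegative exponents in the variables \(Y_{i,a}\), where \(i\in I\) and
\(a\in\mathbb{C}^*\), labels a simple integrable module \(L_I(m)\). Put
\[
A_{i,a}=Y_{i,aq^{-1}}Y_{i,aq}Y_{i-1,a}^{-1}Y_{i+1,a}^{-1},
\]
omitting factors with index outside \(I\). Then \cite{FM01,H05b,H11,N11}
\begin{equation}\label{shape}
\chi_q(L_I(m))=m\,\bigl(1+\text{a sum of nonempty products of the }A_{i,a}^{-1}\bigr).
\end{equation}
A product of \(d\) factors in \eqref{shape} involves only indices at distance less
than \(d\) from those occurring in \(m\). Indeed, a lowering operator with index
\(i\) kills the highest weight vector unless \(i\) occurs in \(m\), and it commutes
with the lowering operators with index other than \(i\) and \(i\pm1\). Since weight
spaces are finite-dimensional, there are finitely many such products for each
\(d\).

To handle these infinite sums, choose \(s\colon\mathbb{C}^*\to\Z\) with
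\(s(aq)=s(a)+1\), and set \(\deg Y_{i,a}=-s(a)^2\). Then
\(\deg A_{i,a}^{-1}\geq2\). Let \(\cY_I\) be the ring of formal integer
combinations of Laurent monomials that have finitely many terms below any given
degree. By the above, \(\chi_q(L_I(m))\) lies in \(\cY_I\). Its only term of lowest
degree is \(m\), so it is a unit. Write \(\bar\imath\) for the class of \(i\) modulo
\(2n\). The substitution \(Y_{i,a}\mapsto Y_{\bar\imath,a}\) preserves degrees, so
it defines a ring homomorphism
\[
\phi_{2n}\colon\cY_\infty\longrightarrow\cY_{2n}.
\]

\begin{remark}
As in \cite{Si26}, we suppress the variables that record ordinary weights. The
\(A_{i,a}\) are multiplicatively independent, so the weight of each term of
\eqref{shape} is recovered from the highest weight.
\end{remark}

\begin{theorem}[Proposition 3.11 and Theorem 4.2 in \cite{H11}]\label{hernandez}
\leavevmode
\begin{enumerate}
\item In any given weight, \(\chi_q(L_{[r]}(m))\) agrees with
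\(\chi_q(L_\infty(m))\) for all large \(r\).
\item If \(m=Y_{i,a}Y_{i,aq^2}\cdots Y_{i,aq^{2k-2}}\), then
\(\phi_{2n}(\chi_q(L_\infty(m)))=\chi_q(L_{2n}(\phi_{2n}(m)))\).\qed
\end{enumerate}
\end{theorem}

The bound on indices given after \eqref{shape} does not depend on \(r\). Hence
part 1 shows that \(\chi_q(L_{[r]}(m))\) converges to \(\chi_q(L_\infty(m))\), in
the sense that the two agree below any given degree once \(r\) is large. We need
part 2 only for \(k=1,2\).

\subsection{Recollection on monoidal categorifications}

Let \(\xi(i)\in\{0,1\}\) be the parity of \(i\). Define a ring homomorphism
\(\iota_I\colon\cF_I\to\cY_I\) by
\begin{equation}\label{iota}
\iota_I(x_i)=\chi_q\bigl(L_I(Y_{i,q^{2-\xi(i)}})\bigr),\qquad
\iota_I(f_i)=\chi_q\bigl(L_I(Y_{i,q^{\xi(i)}}Y_{i,q^{\xi(i)+2}})\bigr).
\end{equation}
Its restriction is the only homomorphism \(\cA_I\to\cY_I\) with these values. It is
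through this map that cluster variables are viewed as \(q\)-characters in
\cite{Si26} and in Theorem~\ref{main}.

\begin{theorem}[\cite{HL10}, Conjecture 4.6 and Section 10; \cite{N11}]\label{categorification}
For \(I=\{-r,\dots,r\}\) and for \(I=\Z/2n\Z\), the map \(\iota_I\) sends every
cluster monomial to the \(q\)-character of a simple module \(L_I(m)\). In the first
case, a non-initial cluster variable has a denominator of the form
\(x_ix_{i+1}\cdots x_j\), and it corresponds to
\(m=\prod_{k=i}^jY_{k,q^{3\xi(k)}}\).\qed
\end{theorem}

\section{Folding of quivers and clusters}\label{folding}

Let a group \(G\) act on an ice quiver \(Q\), freely on the vertices and preserving
the set of frozen vertices. A \emph{virtual loop} is an arrow \(w\to gw\), and a
\emph{virtual \(2\)-cycle} is a path \(w\to v\to gw\), where \(g\in G\). Following
\cite{Si26}, we call \(Q\) \emph{strongly \(G\)-admissible} if it has neither. The
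quotient quiver \(Q^G\) then has no loops or \(2\)-cycles, so its matrix \(B^G\)
satisfies
\begin{equation}\label{quotient}
[B^G(Gu,Gw)]_+=\sum_{g\in G}[B(gu,w)]_+=\sum_{g\in G}[B(u,gw)]_+ .
\end{equation}

In this situation the mutations at the vertices of a mutable orbit \(K\) commute.
The \emph{orbit-mutation} \(\hmu_K\) performs them all. It reverses the arrows at
\(K\), applies \eqref{exchange} at each \(v\in K\), and for \(u,w\notin K\), not
both frozen, gives
\begin{equation}\label{orbit}
B'(u,w)=B(u,w)+\sum_{v\in K}\bigl([B(u,v)]_+[B(v,w)]_+-[B(w,v)]_+[B(v,u)]_+\bigr).
\end{equation}
The new quiver is again locally finite, and \(G\) acts on it.

\begin{definition}[\cite{Si26}]
The ice quiver \(Q\) is \emph{strongly globally foldable} if it is strongly
\(G\)-admissible and stays so along every finite sequence of orbit-mutations. The
families of variables reached in this way from the initial cluster are the
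\emph{orbit-clusters}.
\end{definition}

In an orbit-mutation, the new variable and the new arrows at a given vertex depend
on only finitely many mutations, variables and arrows. By induction, every finite
part of an orbit-cluster therefore lies in an ordinary cluster.

Let \(\psi\) be the homomorphism of Laurent polynomial rings that sends the initial
variable at \(w\) to the initial variable of \(Q^G\) at \(Gw\). The next lemma is
the standard folding computation, see \cite{Dup08,HuLi18,Si26}.

\begin{lemma}\label{fold-clusters}
Let \(Q\) be strongly globally foldable, and let \(K_1,\dots,K_l\) be mutable
orbits. Let \((X_w)\) be the orbit-cluster of \(Q\), and \((X_{Gw})\) the cluster of
\(Q^G\), obtained by mutating at \(K_1,\dots,K_l\). Then \(\psi(X_w)=X_{Gw}\) for
all \(w\).
\end{lemma}

\begin{proof}
Replace \(u\) by \(gu\) in \eqref{orbit} and sum over \(g\in G\). By
\eqref{quotient}, the result is the rule \eqref{mutation} for the quotient at
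\(K\). So taking the quotient commutes with each step of the sequence. Suppose that
the claim holds before the step at \(K\), and let \(v\in K\). By \eqref{quotient},
\(\psi\) sends the right side of \eqref{exchange} at \(v\) to its right side at
\(K\). Thus \(X_K\psi(X'_v)=X_KX'_K\), and we cancel \(X_K\).
\end{proof}

\section{Folding the ice quiver \(\Gamma_\infty\)}\label{strip}

From now on \(G=2n\Z\), acting on indices by translation, so that
\(\Gamma_\infty^G=\Gamma_{2n}\).

\subsection{The ice quiver of a triangulation}

Mark each integer \(k\) at the boundary point \((k,(-1)^k)\) of the strip
\(\mathbb{R}\times[-1,1]\). Then \(G\) acts by horizontal translations. An
\emph{arc} is a set \(ab=\{a,b\}\) of two marked points that are not neighbours on
the boundary. Two arcs \emph{cross} if their four endpoints alternate around the
boundary. A \emph{triangulation} is a set of pairwise non-crossing arcs that cuts
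the strip into triangles, each arc bordering two of them. These two triangles form
the \emph{quadrilateral} of the arc, and \emph{flipping} the arc replaces it by the
other diagonal. The corners of a polygon are always listed counterclockwise.

The frozen vertices will be the sets
\[
W_j=\{k\in\Z\mid k<j\}\cup\{j+1\},\qquad j\in\Z.
\]
The set \(W_j\) consists of the marked points to the left of a segment across the
strip (Figure~\ref{picture}). Hence the corners of any polygon that lie in \(W_j\)
are consecutive. Moreover \(W_j\subset W_{j+2}\), so \emph{any two of these sets in
the same \(G\)-orbit are nested}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.85]
\draw (-3.6,1)--(4.6,1);
\draw (-3.6,-1)--(4.6,-1);
\draw (-3,-1)--(-2,1)--(-1,-1)--(0,1)--(1,-1)--(2,1)--(3,-1)--(4,1);
\draw[dashed,thick] (-1,1)--(2,-1);
\foreach \k in {-2,0,2,4} \node[above=2pt] at (\k,1) {$\k$};
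\foreach \k in {-3,-1,1,3} \node[below=2pt] at (\k,-1) {$\k$};
\foreach \x/\y in {-3/-1,-2/1,-1/-1,1/-1} \fill (\x,\y) circle (2.6pt);
\foreach \x/\y in {0/1,2/1,3/-1,4/1} \draw[fill=white] (\x,\y) circle (2.6pt);
\begin{scope}[xshift=8cm]
\draw (198:1.2)--(270:1.2)--(342:1.2)--(54:1.2)--(126:1.2)--cycle;
\draw (54:1.2)--(198:1.2)--(342:1.2);
\draw[dotted,thick] (342:1.2)--(126:1.2);
\foreach \t/\name in {198/a,270/e,342/b,54/c,126/d} \node at (\t:1.5) {$\name$};
\end{scope}
\end{tikzpicture}
\caption{Left: the triangulation \(T_0\), with the points of \(W_0\) in black.
Right: the pentagon in the proof of Lemma~\ref{flip}}\label{picture}
\end{figure}

For a set \(w\) of marked points, let \(\sep{ab}{cd}_w\) be \(1\) if
\(w\cap\{a,b,c,d\}\) equals \(\{a,b\}\) or \(\{c,d\}\), and \(0\) otherwise.

\begin{definition}
The ice quiver \(Q(T)\) of a triangulation \(T\) has the arcs of \(T\) as mutable
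vertices and the sets \(W_j\) as frozen vertices. For an arc \(v=ac\) with
quadrilateral \(abcd\), and for any vertex \(w\),
\begin{equation}\label{rule}
B(v,w)=\sep{ab}{cd}_w-\sep{bc}{da}_w .
\end{equation}
\end{definition}

Between arcs this is the usual rule, in which a triangle \(abc\) contributes the
arrows \(ab\to bc\to ca\to ab\) and boundary segments are discarded. In particular
it is skew-symmetric. We need not check local finiteness here: \eqref{mutation}
makes sense without it, and it is automatic for orbit-mutations of
\(\Gamma_\infty\).

\begin{lemma}\label{initial}
Let \(T_0=\{\{i,i+1\}\mid i\in\Z\}\). The map \(i\mapsto\{i,i+1\}\),
\(j'\mapsto W_j\) is a \(G\)-equivariant isomorphism from \(\Gamma_\infty\) to
\(Q(T_0)\).
\end{lemma}

\begin{proof}
The quadrilateral \((a,b,c,d)\) of \(\{i,i+1\}\) is \((i,i-1,i+1,i+2)\) for even
\(i\), and \((i,i+2,i+1,i-1)\) for odd \(i\). The only \(W_j\) containing exactly
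two of its corners is \(W_i\), which contains \(i-1\) and \(i+1\). So \eqref{rule}
gives \(i'\to i\to i\pm1\) for even \(i\), and \(i\pm1\to i\to i'\) for odd \(i\).
\end{proof}

The following is a case of the known correspondence between flips and mutations
\cite{FZ03,FT18}. With \eqref{rule}, one computation covers mutable and frozen
vertices together.

\begin{lemma}\label{flip}
Flipping an arc \(v\) of \(T\) changes \(Q(T)\) by mutation at \(v\).
\end{lemma}

\begin{proof}
Let \(v=ac\) have quadrilateral \(abcd\). The new arc \(bd\) has quadrilateral
\(bcda\), so the arrows at \(v\) are reversed. An arc \(u\neq v\) that is not a side
of \(abcd\) keeps its quadrilateral and has \(B(u,v)=0\), in agreement with
\eqref{mutation}.

Suppose that the side \(u=ab\) is an arc, and let \(aeb\) be its other triangle.
Then \(B(v,u)=1\), and the quadrilateral of \(u\) changes from \(aebc\) to
\(aebd\). Let \(w\neq u,v\) be a vertex of \(Q(T)\). The corners of the pentagon
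\(aebcd\) that lie in \(w\) are consecutive; for an arc \(w\), this is because \(w\)
crosses neither \(u\) nor \(v\). For a side \(\sigma\) of the pentagon, put
\(t_\sigma=1\) if this set of corners is \(\sigma\) or its complement, and
\(t_\sigma=0\) otherwise. Then
\begin{align*}
B(u,w)&=\sep{ae}{bc}_w-\sep{eb}{ca}_w=(t_{ae}+t_{bc})-t_{eb},\\
B'(u,w)&=\sep{ae}{bd}_w-\sep{eb}{da}_w=t_{ae}-(t_{eb}+t_{da}),\\
[B(w,v)]_+&=\sep{bc}{da}_w=t_{bc}+t_{da},
\end{align*}
where \(B'\) refers to the flipped triangulation. Thus
\(B'(u,w)=B(u,w)-[B(w,v)]_+\), which is \eqref{mutation}. The side \(cd\) is
symmetric to \(ab\). For the sides \(bc\) and \(da\), apply the same computation to
the inverse flip and use that mutation is an involution.
\end{proof}

\subsection{Strong global foldability}

\begin{lemma}\label{translate}
Suppose that two distinct arcs in the same \(G\)-orbit share an endpoint. Then their
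other two endpoints form an arc that belongs to no \(G\)-stable triangulation.
\end{lemma}

\begin{proof}
Let \(p\) be a common endpoint of \(w\) and \(gw\neq w\). Since \(gp\neq p\), we have
\(w=\{g^{-1}p,p\}\) and \(gw=\{p,gp\}\). The points \(g^{-1}p,\,p,\,gp,\,g^2p\) lie in
this order on one boundary line. So \(\{g^{-1}p,gp\}\) is an arc, and it crosses
its translate \(\{p,g^2p\}\).
\end{proof}

\begin{theorem}\label{foldable}
Every quiver reached from \(\Gamma_\infty\) by orbit-mutations is \(Q(T)\) for a
\(G\)-stable triangulation \(T\), and is strongly \(G\)-admissible. In particular,
part 1 of Theorem~\ref{main} holds.
\end{theorem}

\begin{proof}
Let \(T\) be a \(G\)-stable triangulation. Then \(G\) acts on \(Q(T)\), freely on the
vertices. By Lemma~\ref{translate}, no triangle of \(T\) has two arcs of one orbit
as sides. So \(Q(T)\) has no virtual loop. For the same reason, the quadrilaterals
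of the arcs in an orbit \(K\) do not overlap. We may therefore flip all these arcs
at once, and we obtain a \(G\)-stable triangulation \(T_K\).

Suppose that \(w\to v\to gw\) is a virtual \(2\)-cycle of \(Q(T)\). We may assume
that the middle vertex is mutable, since otherwise we can use
\(g^{-1}v\to w\to v\). Let \(abcd\) be the quadrilateral of \(v=ac\). By
\eqref{rule}, the set \(w\) meets \(\{a,b,c,d\}\) in \(bc\) or \(da\), while \(gw\)
meets it in \(ab\) or \(cd\). So \(w\) and \(gw\) are not nested, and hence not frozen.
They are therefore two adjacent sides of \(abcd\). Their other endpoints form a
diagonal, which is \(ac\in T\) or \(bd\in T_{Gv}\). This contradicts
Lemma~\ref{translate}.

Finally, the quadrilateral of any given arc is affected by at most two of the flips
that lead from \(T\) to \(T_K\). So Lemma~\ref{flip} gives
\(\hmu_KQ(T)=Q(T_K)\), compatibly with the action of \(G\). The theorem follows by
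induction, starting from Lemma~\ref{initial}.
\end{proof}

\section{Folding of \(q\)-characters and \(\Utor\)}\label{toroidal}

We first extend Theorem~\ref{categorification} to infinite rank. As in
\cite{Si26}, this is a passage to the limit.

\begin{lemma}\label{limit}
If \(z\) is a cluster monomial of \(\cA_\infty\), then
\(\iota_\infty(z)=\chi_q(L_\infty(m))\) for some \(m\).
\end{lemma}

\begin{proof}
Finitely many mutations produce \(z\). So for all large \(r\), the same Laurent
polynomial is a cluster monomial of \(\cA_{[r]}\), with the same factors. By
Theorem~\ref{categorification}, \(\iota_{[r]}(z)=\chi_q(L_{[r]}(m))\). Here \(m\) is
the product of the monomials attached to the factors, so it does not depend on
\(r\). Let \(r\to\infty\). By Theorem~\ref{hernandez}(1), the right side converges to
\(\chi_q(L_\infty(m))\), and the images of \(x_i^{\pm1}\) and \(f_i^{\pm1}\) under
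\(\iota_{[r]}\) converge to their images under \(\iota_\infty\). Hence the left side
converges to \(\iota_\infty(z)\).
\end{proof}

Recall that \(\psi\colon\cF_\infty\to\cF_{2n}\) sends \(x_i\) to \(x_{\bar\imath}\)
and \(f_i\) to \(f_{\bar\imath}\). The next statement contains parts 2 and 3 of
Theorem~\ref{main}.

\begin{theorem}\label{characters}
The map \(\psi\) sends the set of variables of orbit-clusters of \(\cA_\infty\) onto
the set of cluster variables of \(\cA_{2n}\). If \(z\) is a monomial in the
variables of one orbit-cluster, then \(\iota_\infty(z)=\chi_q(L_\infty(m))\) for
some \(m\), and
\[
\phi_{2n}\bigl(\chi_q(L_\infty(m))\bigr)=\iota_{2n}(\psi(z))
=\chi_q\bigl(L_{2n}(\phi_{2n}(m))\bigr).
\]
\end{theorem}

\begin{proof}
By Theorem~\ref{foldable}, Lemma~\ref{fold-clusters} applies to every sequence of
mutable vertices of \(\Gamma_{2n}\). This proves the first assertion and shows that
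\(\psi(z)\) is a cluster monomial. Lemma~\ref{limit} provides \(m\).

By \eqref{iota} and Theorem~\ref{hernandez}(2), the ring homomorphisms
\(\phi_{2n}\circ\iota_\infty\) and \(\iota_{2n}\circ\psi\) agree on all \(x_i\) and
\(f_i\). They are therefore equal, which gives the first equality. By
Theorem~\ref{categorification}, \(\iota_{2n}(\psi(z))=\chi_q(L_{2n}(m'))\) for some
\(m'\). Comparing terms of lowest degree gives \(m'=\phi_{2n}(m)\).
\end{proof}

\section{Further remarks}\label{further}

Section~\ref{strip} also gives the other foldability theorem of \cite{Si26}, which
we have not needed. Let \(Q\) be an orientation of an \(N\)-cycle, with \(N\geq2\)
and without \(2\)-cycles. Let \(A_Q\) be the periodic orientation of \(A_\infty\)
that covers it.

\begin{proposition}[Theorem 1.3 in \cite{Si26}]
Under the action of \(N\Z\), strong global foldability fails for \(A_Q\) exactly
when \(Q\) is an oriented cycle.
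\end{proposition}

\begin{proof}
Suppose that \(Q\) has arrows in both directions. Take arcs \(\gamma_i\),
\(i\in\Z\), across the strip, where \(\gamma_{i+1}\) arises from \(\gamma_i\) by
moving one endpoint a step to the right. We move the upper endpoint if
\(i\to i+1\), and the lower one otherwise. These arcs form a triangulation whose
quiver has mutable part \(A_Q\). The shift \(\gamma_i\mapsto\gamma_{i+N}\) moves the
marked points of each boundary line by a positive number of steps. This is all that
Lemma~\ref{translate} uses, so the proof of Theorem~\ref{foldable} applies with the
frozen vertices left out.

Otherwise \(N\geq3\), and we may assume that \(i\to i+1\) for all \(i\). Mutate at the
orbits of \(1,\dots,N-2\) in turn. After each step, the vertices not yet mutated span
a linearly oriented line. At the end this line contains the virtual \(2\)-cycle
\(0\to N-1\to N\).
\end{proof}

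\begin{thebibliography}{HuLi18}
\addcontentsline{toc}{section}{References}

\bibitem[Dup08]{Dup08} G. Dupont, \emph{An approach to non-simply laced cluster
algebras}, J. Algebra 320 (2008), 1626--1661.

\bibitem[FM01]{FM01} E. Frenkel and E. Mukhin, \emph{Combinatorics of
\(q\)-characters of finite-dimensional representations of quantum affine algebras},
Comm. Math. Phys. 216 (2001), 23--57.

\bibitem[FR99]{FR99} E. Frenkel and N. Reshetikhin, \emph{The \(q\)-characters of
representations of quantum affine algebras and deformations of
\(\mathcal{W}\)-algebras}, Contemp. Math. 248 (1999), 163--205.

\bibitem[FT18]{FT18} S. Fomin and D. Thurston, \emph{Cluster algebras and
triangulated surfaces. Part II: Lambda lengths}, Mem. Amer. Math. Soc. 255 (2018),
no. 1223.

\bibitem[FZ02]{FZ02} S. Fomin and A. Zelevinsky, \emph{Cluster algebras I:
Foundations}, J. Amer. Math. Soc. 15 (2002), 497--529.

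\bibitem[FZ03]{FZ03} S. Fomin and A. Zelevinsky, \emph{Cluster algebras II: Finite
type classification}, Invent. Math. 154 (2003), 63--121.

\bibitem[H05a]{H05} D. Hernandez, \emph{Representations of quantum affinizations and
fusion product}, Transform. Groups 10 (2005), 163--200.

\bibitem[H05b]{H05b} D. Hernandez, \emph{Monomials of \(q\) and \(q,t\)-characters
for non simply-laced quantum affinizations}, Math. Z. 250 (2005), 443--473.

\bibitem[H11]{H11} D. Hernandez, \emph{The algebra
\(\mathcal{U}_q(\hat{sl}_\infty)\) and applications}, J. Algebra 329 (2011),
147--162.

\bibitem[HL10]{HL10} D. Hernandez and B. Leclerc, \emph{Cluster algebras and quantum
affine algebras}, Duke Math. J. 154 (2010), 265--341.

\bibitem[HuLi18]{HuLi18} M. Huang and F. Li, \emph{Unfolding of acyclic
sign-skew-symmetric cluster algebras and applications to positivity and
\(F\)-polynomials}, Adv. Math. 340 (2018), 221--283.

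\bibitem[LP17]{LP17} S. Liu and C. Paquette, \emph{Cluster categories of type
\(\mathbb{A}_\infty^\infty\) and triangulations of the infinite strip}, Math. Z. 286
(2017), 197--222.

\bibitem[N11]{N11} H. Nakajima, \emph{Quiver varieties and cluster algebras}, Kyoto
J. Math. 51 (2011), 71--126.

\bibitem[Si26]{Si26} L. Silberberg, \emph{Folding of cluster algebras and quantum
toroidal algebras}, arXiv:2601.02221.

\bibitem[TZ26]{TZ26} X. Tang and Y. Zhang, \emph{Hernandez's conjecture on periodic
folding of \(q\)-characters}, arXiv:2612.42411.

\end{thebibliography}

\end{document}
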